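\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma(G,X\sqcup\mathcal H)}
\newcommand{\Hl}{\{H_\lambda\}_{\lambda\in\Lambda}}

\begin{document}
\title{Extending group actions beyond hyperbolically embedded subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbott, Hume, and Osin proved that every action of a hyperbolically embedded subgroup on a metric space extends, in a coarse sense, to the ambient group. We remove the malnormality implicit in their hypothesis and make the extension isometric. For instance, an action of a quasiconvex subgroup $H$ of a hyperbolic group $G$ extends to $G$ if and only if it extends to the subgroup generated by $H$ and all $g$ with $|H\cap gHg^{-1}|=\infty$. We then characterize the subgroups of torsion-free hyperbolic groups all of whose actions extend, and answer two questions of Abbott, Hume, and Osin.
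\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{1.1. The extension problem and weak normalizers.}
Throughout, groups act on metric spaces by isometries. Let $H\le G$. Following Abbott, Hume, and Osin \cite{AHO}, we say that an action $H\curvearrowright R$ \emph{extends} to $G$ if there are an action $G\curvearrowright S$ and a quasi-isometric embedding $f\colon R\to S$ such that $\sup_{h\in H}\d_S(f(hr),hf(r))<\infty$ for each $r\in R$. We say that it \emph{extends isometrically} if $f$ can be chosen to be an $H$-equivariant isometric embedding.

\begin{q}[\cite{AHO}]
Which actions of $H$ extend to $G$?
\end{q}

If all of them do, the \emph{extension problem is solvable} for $H\le G$. The main theorem of \cite{AHO}, Theorem 1.8 there, says that this is the case when $H$ is hyperbolically embedded in $G$. Such subgroups are almost malnormal \cite[Proposition 4.33]{DGO}. In other words, they coincide with their \emph{weak normalizer}
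$$
W_G(H)=\big\langle H\cup\{g\in G : |H\cap gHg^{-1}|=\infty\}\big\rangle .
$$
Without malnormality the theorem fails even for finite index subgroups of virtually free groups \cite[Example 1.6]{AHO}.

We show that, for large classes of subgroups, every obstruction is already present in the weak normalizer. In Section 3.2 we define what it means for $H$ to be hyperbolically embedded in $G$ \emph{modulo} an intermediate subgroup $P$, and we prove the following.

\begin{thm}\label{A}
Let $H\le P\le G$, and suppose that $H$ is hyperbolically embedded in $G$ modulo $P$. Then an action of $H$ extends (respectively, extends isometrically) to $G$ if and only if it extends (respectively, extends isometrically) to $P$.
\end{thm}

\begin{thm}\label{B}
The conclusion of Theorem \ref{A} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $H$ is hyperbolically embedded in $G$, and $P=H$.
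\item[(b)] $G$ acts coboundedly on a hyperbolic space, $H$ is finitely generated and quasi-isometrically embedded by an orbit map, the action is acylindrical along $H$, and $P=W_G(H)$.
\item[(c)] $H$ is relatively quasiconvex in a finitely generated relatively hyperbolic group $G$, and $P$ is generated by $H$ and all $g\in G$ with $g\partial H\cap\partial H\ne\emptyset$. Here $\partial H$ is the limit set in the Bowditch boundary.
\end{enumerate}
\end{thm}

Case (a) is the theorem of \cite{AHO} with an equivariant isometric embedding in place of a coarsely equivariant quasi-isometric one. Case (b) is the setting of Abbott and Manning \cite{AM}, for cobounded actions. It covers all quasiconvex subgroups of hyperbolic groups and, by \cite{Bow08,KL}, all convex cocompact subgroups of mapping class groups. Nothing is assumed about the geometry of $P$ in $G$.

Elements of infinite order are \emph{commensurable} in a group if they have non-trivial powers that are conjugate in it.

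\begin{cor}\label{powers}
Let $x_1,\ldots,x_r$ be a basis of a free subgroup of a torsion-free hyperbolic group $G$. Suppose that, in $G$, these elements are pairwise non-commensurable and are not proper powers. Then for all large $p$, every action of $H=\langle x_1^p,\ldots,x_r^p\rangle$ extends isometrically to $G$.
\end{cor}

\begin{ex}
Let $G=F_r\rtimes_\phi\mathbb Z$ be hyperbolic \cite{Bri}. After replacing $\phi$ with a power acting trivially on $H_1(F_r;\mathbb Z/2\mathbb Z)$, the corollary applies to any basis of $F_r$. An almost malnormal subgroup containing $H$ contains $F_r$ and hence equals $G$. Thus $H$ lies in no proper hyperbolically embedded subgroup.
\end{ex}

For a hyperbolically embedded subgroup, actions on hyperbolic spaces extend to actions on hyperbolic spaces \cite[Theorem 1.12]{AHO}. The corresponding version of Theorem \ref{A} is false; see Example \ref{nohyp}.

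\paragraph{1.2. Subgroups of torsion-free hyperbolic groups.}
A subgroup $H\le G$ is \emph{commensurability preserving} if any two of its infinite order elements that are commensurable in $G$ are commensurable in $H$. For hyperbolic $G$, \cite[Corollary 4.18]{AHO} gives two conditions for solvability of the extension problem. It is sufficient that $H$ be quasiconvex and either virtually cyclic or almost malnormal. It is necessary that $H$ be quasiconvex and commensurability preserving. Problem 4.20 of \cite{AHO} asks whether the first condition is necessary when $G$ is torsion-free, and Problem 4.21 asks whether the second is sufficient. We find the exact condition for torsion-free groups.

\begin{defn}
An element $t\in G$ is a \emph{root} of $H$ if $1\ne t^m\in H$ for some $m$. The subgroup $H$ has the \emph{rounding property} if for any roots $t_1,\ldots,t_n$ there is a finite set $F\subseteq H$ such that every equality
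$$
h_1t_1h_2t_2\cdots h_nt_n=1,\qquad h_i\in H,
$$
remains true after each $t_i$ is replaced with a suitable $k_i\in F$ commuting with $t_i$.
\end{defn}

\begin{thm}\label{C}
For a subgroup $H$ of a torsion-free hyperbolic group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] The extension problem is solvable for $H\le G$.
\item[(b)] Every action of $H$ extends isometrically to $G$.
\item[(c)] $H$ is quasiconvex, is commensurability preserving, and has the rounding property.
\end{enumerate}
\end{thm}

Both problems have negative answers, already in the free group of rank two.

\begin{cor}\label{free}
Let $G=F(x,y)$.
\begin{enumerate}
\item[(a)] The extension problem is solvable for $\langle x^2,y^2\rangle$, which is neither virtually cyclic nor almost malnormal.
\item[(b)] It is not solvable for $\langle x^2,y^2,(xy)^2\rangle$, which is quasiconvex and commensurability preserving.
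\end{enumerate}
\end{cor}

The subgroup in (a) was proposed as a candidate in \cite{AHO}. The space we construct is a weighted variant of the space of the induced action from that paper. To bound distances in it, we sum a cochain over loops and apply the linear isoperimetric inequality, a device familiar from Gersten's work \cite{Ger}. The closest parallel to Theorem \ref{A} concerns quasimorphisms. Hull and Osin \cite{HO} extended them from hyperbolically embedded subgroups, and Tao \cite{Tao} obtained a more general criterion in terms of relative Cayley graphs.

\section{Preliminaries}

\subsection{Hyperbolic spaces}

Hyperbolic spaces are geodesic and generating sets are symmetric. We write $p_-$, $p_+$, and $\ell(p)$ for the origin, terminus, and length of a path $p$, and $(\cdot,\cdot)_s$ for the Gromov product. Given an action on a hyperbolic space $S$ with base point $s$, we write $g_m\to\xi$ if $g_ms\to\xi\in\partial S$, and $\partial H\subseteq\partial S$ for the limit set of $H$. The action is \emph{acylindrical along} $H$ if for every $\e$ there is $R(\e)$ such that, whenever $h\in H$ and $\d(s,hs)\ge R(\e)$, only finitely many elements of $G$ move both $s$ and $hs$ by at most $\e$.

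A \emph{cochain} on a graph is a real function $\omega$ on oriented edges that changes sign under reversal. Its sum along a path $c$ is denoted by $\omega(c)$.

\begin{lem}\label{cochain}
For every hyperbolic graph there is $n_0$ with the following property. If a cochain satisfies $|\omega(c)|\le D$ for all loops of length at most $n_0$, then $|\omega(c)|\le D\ell(c)$ for all loops.
\end{lem}

\begin{proof}
Local geodesics are quasi-geodesics \cite[III.H.1.13]{BH}. So for some $n_0$, every loop longer than $n_0$ has a non-geodesic subpath of length at most $n_0/2$. Replacing it with a geodesic shortens the loop and changes $\omega(c)$ by at most $D$. Now use induction.
\end{proof}

\begin{lem}[{a case of \cite[Corollary 2.4]{KR}}]\label{cone}
Given a family of uniformly quasiconvex sets of vertices in a hyperbolic graph, add an edge between every two vertices lying in a common set. The resulting graph is hyperbolic.
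\end{lem}

\subsection{Hyperbolically embedded subgroups}

Suppose that $G$ is generated by a set $X$ and subgroups $\Hl$. Put $\mathcal H=\bigsqcup_\lambda H_\lambda$, and let $\G$ be the Cayley graph over the alphabet $X\sqcup\mathcal H$. According to their labels, its edges are called $X$-edges, $H_\lambda$-edges, or $\mathcal H$-edges.

A single subgroup $H$ is \emph{hyperbolically embedded} in $(G,X)$ \cite{DGO} if $\Gamma(G,X\sqcup H)$ is hyperbolic and, for every $n$, only finitely many $h\in H$ are joined to $1$ by a path of length at most $n$ containing no $H$-edge with endpoints in $H$.

\subsection{Torsion-free hyperbolic groups}

Let $M$ be a torsion-free hyperbolic group with a finite generating set $X$. Each $g\ne1$ lies in a unique maximal cyclic subgroup $E(g)$. This subgroup is the centralizer of $g$ and is malnormal. We use Olshanskii's big powers property \cite[Lemma 2.4]{Ols}; see also \cite{BMR}.

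\begin{lem}\label{big}
Let $m\ge1$, $b_1,\ldots,b_m\in M\setminus\{1\}$, and $g_0,\ldots,g_m\in M$. Suppose that $g_iE(b_{i+1})g_i^{-1}\ne E(b_i)$ for $0<i<m$. Then $g_0b_1^{p_1}g_1\cdots b_m^{p_m}g_m\ne1$ whenever all $|p_i|$ are large enough.
\end{lem}

\begin{lem}\label{blocks}
Let $E_1,\ldots,E_r$ be pairwise non-conjugate maximal cyclic subgroups of $M$. There is $C$ with the following property. Suppose that $g_1e_1\cdots g_me_m=1$, where $g_i\in M$ and $e_i\in E_{j(i)}$. Then $\{1,\ldots,m\}$ can be partitioned into blocks $B$, with $j$ constant on each, so that the products $\pi_B=\prod_{i\in B}e_i$ satisfy:
\begin{enumerate}
\item[(a)] the equality survives every change of the $e_i\in E_{j(i)}$ that preserves all $\pi_B$;
\item[(b)] $\sum_B|\pi_B|_X\le C\big(m+\sum_i|g_i|_X\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $M$ is hyperbolic relative to $E_1,\ldots,E_r$ \cite[Theorem 7.11]{Bow12}. The estimate for isolated components \cite[Lemma 2.27]{Osi} therefore gives $C$ such that $\sum|e_i|_X\le C(m+\sum|g_i|_X)$ whenever the cosets $g_1e_1\cdots g_iE_{j(i)}$ are pairwise distinct. In that case take singleton blocks.

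Otherwise there are $i<i'$ with $j(i)=j(i')$ and $u=g_{i+1}e_{i+1}\cdots g_{i'}\in E_{j(i)}$. Put $e'=u^{-1}$ and $e''=e_iue_{i'}$, and apply induction on $m$ to
$$
g_{i+1}e_{i+1}\cdots g_{i'}e'=1\quad\text{and}\quad g_1e_1\cdots g_ie''g_{i'+1}e_{i'+1}\cdots g_me_m=1 .
$$
Merge the blocks containing $e'$ and $e''$, replacing these terms with $e_i$ and $e_{i'}$. Since $e'e''=e_ie_{i'}$, the two bounds add up to (b). Given a change as in (a), choose a new $e'$ that restores its block product in the first equality. That equality then holds, so $u$ becomes $(e')^{-1}$. The new $e''=e_i(e')^{-1}e_{i'}$ restores its block product in the second equality, which proves (a).
\end{proof}

\section{Hyperbolic embeddings modulo a subgroup}

\subsection{Constructing isometric extensions}

Suppose that each $H_\lambda$ acts on a metric space $R_\lambda$ with base point $r_\lambda$. For an edge $e$ of $\G$, put $w(e)=\d(r_\lambda,hr_\lambda)$ if $e$ is labeled by $h\in H_\lambda$, and $w(e)=0$ if $e$ is an $X$-edge.

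\begin{lem}\label{glue}
Suppose that there is $K\ge1$ such that every loop $e_1\cdots e_n$ in $\G$ satisfies
\begin{equation}\label{poly}
w(e_1)\le w(e_2)+\cdots+w(e_n)+Kn .
\end{equation}
Then there are an action $G\curvearrowright S$ and $H_\lambda$-equivariant isometric embeddings $R_\lambda\to S$ for all $\lambda$.
\end{lem}

\begin{proof}
Let $S_\lambda$ be the set of classes $[g,r]_\lambda$ of pairs in $G\times R_\lambda$ under the identifications $(gh,r)\sim(g,hr)$, $h\in H_\lambda$. Let $S=G\sqcup\bigsqcup_\lambda S_\lambda$. Join each $g\in G$ to $gx$, for $x\in X$, and to $[g,r_\lambda]_\lambda$ by links of length $K$. Join $[g,r]_\lambda$ to $[g,r']_\lambda$ by a link of length $\d(r,r')$. The infimum of lengths of chains of links is a $G$-invariant metric on $S$. The map $r\mapsto[1,r]_\lambda$ is $H_\lambda$-equivariant and $1$-Lipschitz.

Consider a chain that leaves the image of this map at $[1,hr_\lambda]_\lambda$ and first returns at $[1,h'r_\lambda]_\lambda$, through the points $h,h'\in H_\lambda\subseteq G$. Its successive points in $G$ form a path $e_2\cdots e_n$ from $h$ to $h'$ in $\G$, and the part of the chain corresponding to $e_i$ has length at least $w(e_i)+K$. Counting the first and last links, the chain has length at least $\sum_{i\ge2}w(e_i)+Kn$. By (\ref{poly}), this is at least $\d(hr_\lambda,h'r_\lambda)$. Thus leaving the image never shortens a chain, and the map is isometric.
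\end{proof}

\subsection{The extension theorem}

Let $P\le G$ contain all $H_\lambda$. A \emph{$P$-edge} is an $\mathcal H$-edge with endpoints in $P$. The $P$-edges of a loop are listed with multiplicity and oriented along the loop.

\begin{defn}\label{mod}
The collection $\Hl$ is \emph{hyperbolically embedded in $(G,X)$ modulo $P$} if the following hold.
\begin{enumerate}
\item[(H$_1$)] The graph $\G$ is connected and hyperbolic.
\item[(H$_2$)] For every $n$ there is a finite set $F_n\subseteq P$ with the following property. If $f_1,\ldots,f_k$ are the $P$-edges of a loop of length at most $n$, then there is a permutation $\sigma$ such that $(f_{\sigma(i)})_-\in(f_i)_+F_n$ for all $i$.
\end{enumerate}
We write $G$ instead of $(G,X)$ if this holds for some $X$.
\end{defn}

\begin{rem}\label{same}
For a single subgroup $H$ and $P=H$, this is the usual notion. Indeed, if $H$ is hyperbolically embedded, let $\sigma$ send each $P$-edge to the next one along the loop. For the converse, apply (H$_2$) to loops with exactly one $P$-edge.
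\end{rem}

\begin{thm}\label{main}
Let $\Hl$ be hyperbolically embedded in $G$ modulo $P$. For every action $P\curvearrowright R$ there are an action $G\curvearrowright S$ and $H_\lambda$-equivariant isometric embeddings $R\to S$ for all $\lambda$.
\end{thm}

\begin{proof}
Fix $r\in R$ and take $(R_\lambda,r_\lambda)=(R,r)$. For $p\in P$ put $\varphi(p)=\d(r,pr)$, so that $|\varphi(pp')-\varphi(p)|\le\varphi(p')$. Define a cochain by
$$
\omega(e)=\begin{cases}\varphi(e_+)-\varphi(e_-)&\text{if $e$ is a $P$-edge},\\0&\text{otherwise}.\end{cases}
$$
Then $|\omega(e)|\le w(e)$ for every edge. Let $n_0$ be given by Lemma \ref{cochain}. For a loop $c$ of length at most $n_0$, condition (H$_2$) yields
$$
|\omega(c)|=\Big|\sum_i\Big(\varphi\big((f_i)_+\big)-\varphi\big((f_{\sigma(i)})_-\big)\Big)\Big|\le n_0\max_{F_{n_0}}\varphi .
$$
Hence there is $K\ge1$ such that $|\omega(c)|\le K\ell(c)$ for all loops.

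To check (\ref{poly}) for $c=e_1\cdots e_n$, we may assume that $e_1$ is an $\mathcal H$-edge. Since $w$ is $G$-invariant, we may also assume that $(e_1)_-=1$. Then
$$
w(e_1)=\omega(e_1)=\omega(c)-\sum_{i\ge2}\omega(e_i)\le Kn+\sum_{i\ge2}w(e_i),
$$
and Lemma \ref{glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
An extension to $G$ restricts to an extension to $P$. Conversely, apply Theorem \ref{main} to an extension to $P$ and compose the two embeddings. The same proof works when $H$ is one member of a collection as in Definition \ref{mod}.
\end{proof}

\begin{rem}
If a finite collection is hyperbolically embedded in $(G,X)$ in the sense of \cite{DGO}, then each $H_\lambda$ is hyperbolically embedded in $(G,X\cup\bigcup_{\mu\ne\lambda}H_\mu)$ \cite[Remark 4.26]{DGO}. The argument above, applied to each $\lambda$ in turn, proves (\ref{poly}) for arbitrary actions $H_\lambda\curvearrowright R_\lambda$. So the simultaneous extension in \cite[Corollary 4.10]{AHO} can also be made isometric.
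\end{rem}

\subsection{A criterion in terms of limit sets}

Condition (L$_2$) below is a form of Bowditch's dynamical quasiconvexity \cite{Bow99}.

\begin{prop}\label{limit}
Let $G$ act on a hyperbolic space $S$, let $\Lambda$ be finite, and put $\mathcal L=\bigcup_\lambda\partial H_\lambda$. Suppose that $P$ contains all $H_\lambda$ and all $g$ with $g\mathcal L\cap\mathcal L\ne\emptyset$. Then (H$_2$) follows from these two conditions.
\begin{enumerate}
\item[(L$_1$)] Every sequence of distinct elements of $H_\lambda$ has a subsequence converging to a point of $\partial S$.
\item[(L$_2$)] If $e_m$ are edges of $\G$ and $(e_m)_-\to\xi\in\mathcal L$, then along some subsequence either $(e_m)_+\to\xi$, or all $e_m$ are $H_\lambda$-edges in a single coset $gH_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (H$_2$) fails for some $n$. Choose loops $c_m$ of length at most $n$ inductively, so that $c_m$ violates (H$_2$) for the finite set of all elements $u^{-1}v\in P$, where $u,v$ are vertices of an earlier loop. Pass to a subsequence in which all loops have the same length and their $P$-edges occupy the same positions. Let $v_i=v_i(m)$ be the $i$th vertex of $c_m$. We may assume that each sequence $v_i^{-1}v_j$ is constant or injective. Call the positions $i,j$ equivalent in the first case.

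It suffices to show that equally many $P$-edges start and end in each equivalence class. Indeed, matching ends with starts within classes then gives a permutation $\sigma$ for which the elements $(f_i)_+^{-1}(f_{\sigma(i)})_-\in P$ do not depend on $m$. This contradicts the choice of the loops.

Fix a class $I$ containing an endpoint of a $P$-edge. After translating the loops by elements of $P$, the sequence $v_i$ is constant for $i\in I$ and injective for $i\notin I$. Consider a subpath with positions $i,i+1,\ldots,j$, read cyclically, where $j\ge i+2$ and only $i$ and $j$ lie in $I$. We need to show that its first edge is a $P$-edge if and only if its last edge is. By symmetry, assume that the first one is. We pass to subsequences without further mention.

By (L$_1$), $v_{i+1}$ converges to a point of $P\mathcal L$. Suppose that $v_l\to\xi\in P\mathcal L$ for some $i<l<j$, and apply a translate of (L$_2$) to the edges from $v_l$ to $v_{l+1}$. If $v_{l+1}\to\xi$, then $l+1<j$ because $v_j$ is constant, and we continue. Otherwise these are $H_\lambda$-edges in a fixed coset $gH_\lambda$. Then $\xi\in g\mathcal L\cap P\mathcal L$, so $g\in P$ and they are $P$-edges. If $l+1=j$, we are done. If not, (L$_1$) shows that $v_{l+1}$ converges to a point of $g\mathcal L\subseteq P\mathcal L$, and again we continue. Eventually we reach the last edge.
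\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (a) follows from Remark \ref{same}.

(b) By the \v Svarc--Milnor lemma we may assume that $S=\Gamma(G,X)$ for a possibly infinite $X$, and that $s=1$. The subgroup $H$ is $\kappa$-quasiconvex in $S$ for some $\kappa$, so Lemma \ref{cone} gives (H$_1$). Condition (L$_1$) holds because $H$ is a quasi-isometrically embedded hyperbolic group.

Suppose that $|g|_X\le\e$ and $(a,u)_1\ge D$ for some $a\in H$ and $u\in gH$. Comparing the points at distance $D$ from $1$ on geodesics $[1,a]$ and $[1,u]$, we find $h,h'\in H$ with
\begin{equation}\label{close}
\big||h|_X-D\big|\le\kappa,\qquad \d_X(h,gh')\le\e',
\end{equation}
where $\e'\ge\e$ depends on $\e$ but not on $D$. Take $D=R(2\e')+\kappa$. Then only finitely many pairs $(h,h')$ can occur. If $g$ and $g_0$ give the same pair, then $gg_0^{-1}$ moves both $1$ and $h$ by at most $2\e'$. Acylindricity along $H$ now implies:
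\begin{enumerate}
\item[($*$)] for every $\e$ there is $D$ such that only finitely many $g$ satisfy $|g|_X\le\e$ and $(a,u)_1\ge D$ for some $a\in H$, $u\in gH$.
\end{enumerate}

Let $e_m$ be as in (L$_2$). If the products $((e_m)_-,(e_m)_+)_1$ are unbounded, the first alternative holds. Otherwise almost all $e_m$ are $H$-edges, and by quasiconvexity they lie in cosets $g_mH$ with $|g_m|_X$ bounded. Since $(e_m)_-\to\xi\in\partial H$, statement ($*$) leaves finitely many possibilities for $g_m$. This proves (L$_2$).

Finally, let $\xi\in\partial H\cap g\partial H$. Using (\ref{close}) with $D\to\infty$, we find infinitely many distinct $h_l\in H$, and $h_l'\in H$, such that the elements $g_l=h_l^{-1}gh_l'$ have bounded length. The sets $H$ and $g_lH$ share the limit point $h_l^{-1}\xi$, so by ($*$) infinitely many $g_l$ coincide. If $g_l=g_k$, then $h_lh_k^{-1}\in H\cap gHg^{-1}$. Thus $g\in W_G(H)$, and Proposition \ref{limit} applies.

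(c) Let $E_1,\ldots,E_k$ be the peripheral subgroups, which we may assume infinite. Let $S$ be a proper hyperbolic space with a cusp uniform action of $G$. After conjugating and reordering, the fixed point of $E_j$ lies in $\partial H$ for $j\le l$, while its $G$-orbit misses $\partial H$ for $j>l$. Consider the collection $\{H,E_1,\ldots,E_l\}$ of subgroups of $P$ and the set $X=X_0\cup E_{l+1}\cup\cdots\cup E_k$, where $X_0$ is a finite generating set of $G$. Then $\mathcal L=\partial H$.

We use two equivalent definitions of relative quasiconvexity, (QC-5) and (QC-3) of \cite{Hru}. By the first, $H$ is quasiconvex in the relative Cayley graph, so Lemma \ref{cone} gives (H$_1$). The second says the following for each $Q\in\{H,E_1,\ldots,E_k\}$: outside any given $G$-invariant system of disjoint horoballs at the parabolic points, geodesics with endpoints in $Qs$ stay uniformly close to $Qs$.

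Condition (L$_1$) follows from properness. In (L$_2$) we may assume, as in (b), that the Gromov products are bounded, and then that all labels lie in one subgroup $Q$ from the list. The geodesics $[(e_m)_-s,(e_m)_+s]$ meet a fixed ball, and we choose the horoballs to miss it. Then the sets $(e_m)_-Qs$ meet a fixed larger ball. By properness, a subsequence of the edges lies in one coset $gQ$. Since $\xi\in g\partial Q\cap\partial H$, the subgroup $Q$ is not one of $E_{l+1},\ldots,E_k$. Thus (L$_2$) holds, and Proposition \ref{limit} and Theorem \ref{main} apply.
\end{proof}

\section{The extension problem for hyperbolic groups}

In Sections 4.1--4.3, $G$ is torsion-free hyperbolic. By \cite[Corollary 4.18(b)]{AHO}, each condition of Theorem \ref{C} implies that $H$ is quasiconvex and commensurability preserving, so we assume this as well. Fix a finite generating set $Y$ of $H$.

\subsection{Generic relations}

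A \emph{relation of length $n$} is an equality $h_1t_1\cdots h_nt_n=1$, where the $h_i$ lie in $H$ and the $t_i$ are roots. We read relations cyclically. A \emph{rounding} is a tuple of elements $k_i\in H\cap E(t_i)$ with $h_1k_1\cdots h_nk_n=1$.

First note that
\begin{equation}\label{cp}
1\ne b\in H\cap gHg^{-1}\quad\Longrightarrow\quad g\in E(b)H .
\end{equation}
Indeed, $b$ and $g^{-1}bg$ are commensurable in $H$. So for some $h\in H$, the element $gh^{-1}$ conjugates one non-trivial power of $b$ to another, and hence lies in $E(b)$.

Call a family $E_1,\ldots,E_r$ of pairwise non-conjugate maximal cyclic subgroups of $G$ \emph{admissible} if every $K_j=E_j\cap H=\langle a_j\rangle$ is non-trivial. The $K_j$ are then pairwise non-conjugate maximal cyclic subgroups of $H$. By (\ref{cp}), two conjugate maximal cyclic subgroups of $G$ meeting $H$ non-trivially are conjugate by an element of $H$. So finitely many roots can always be conjugated, each by an element of $H$, into members of one admissible family. In a relation the conjugators can be absorbed into the $h_i$. This changes each $|k_i|_Y$ in a rounding by a bounded amount.

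Given an admissible family, we form an extension of centralizers, as in \cite{BMR}. Let $Z$ consist of countably infinitely many letters of each \emph{type} $j=1,\ldots,r$. Let $A_j$ be the direct product of $K_j$ and the free abelian group on the letters of type $j$. Let $H^*$ be obtained from $H$ by amalgamating each $A_j$ along $K_j$. A \emph{specialization} is a retraction $\theta\colon H^*\to H$ with $\theta(A_j)=K_j$ for all $j$. Enumerate $Z$, and let $\theta_N$ send the $s$th letter, if it has type $j$, to $a_j^{N^s}$.

\begin{lem}\label{spec}
If $g\in H^*$ and $\theta_N(g)=1$ for infinitely many $N$, then $g=1$.
\end{lem}

\begin{proof}
This is clear for $g\in H$. Otherwise write $g=g_0u_1g_1\cdots u_mg_m$ with $g_i\in H$, $u_i\in A_{j_i}\setminus K_{j_i}$, and $g_i\notin K_{j_i}$ whenever $j_i=j_{i+1}$. Then $\theta_N(u_i)$ is a power of $a_{j_i}$ whose exponent is a non-constant polynomial in $N$. Apply Lemma \ref{big} in $H$.
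\end{proof}

Let $Z'\subseteq Z$. Consider a word $g_0z_1g_1\cdots z_mg_m$ with $m\ge1$, $z_i\in(Z')^{\pm1}$, and $g_i\in\langle H,Z\setminus Z'\rangle$. A \emph{run} is a subword $z_ig_i\cdots g_{l-1}z_l$ all of whose factors lie in one $A_j$. It is \emph{balanced} if every letter of $Z'$ has exponent sum zero in it. Viewing $H^*$ as an amalgam of $\langle H,Z\setminus Z'\rangle$ with the groups $A_j$, we obtain from the normal form theorem that
\begin{equation}\label{run}
\text{every such word representing $1$ contains a balanced run.}
\end{equation}

\begin{defn}
A \emph{generic relation} of length $n\ge1$ is a cyclic expression $\rho=h_1t_1\cdots h_nt_n$, with $h_i\in H^*$ and $t_i\in E_{j(i)}$ for specified types $j(i)$, such that:
\begin{enumerate}
\item[--] every letter of $Z$ has exponent sum zero in $h_1\cdots h_n$;
\item[--] $\theta(h_1)t_1\cdots\theta(h_n)t_n=1$ in $G$ for every specialization $\theta$.
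\end{enumerate}
A \emph{rounding} of $\rho$ is a tuple of elements $k_i\in K_{j(i)}$ with $h_1k_1\cdots h_nk_n=1$ in $H^*$.
\end{defn}

The proof of Theorem \ref{C} passes through the following condition.
\begin{enumerate}
\item[(G)] For every admissible family, every generic relation has a rounding.
\end{enumerate}

\subsection{From extensions to roundings}

In this section we assume that the extension problem is solvable for $H\le G$, and we deduce (G). We start with a uniform boundedness statement.

\begin{lem}\label{unif}
For every finite $T\subseteq G$ there is $C$ such that, whenever $h_1t_1\cdots h_nt_n=1$ with $h_i\in H$ and $t_i\in T$, the element $h_1$ is a word of length at most $Cn$ in $Y\cup\{h_2,\ldots,h_n\}^{\pm1}$.
\end{lem}

\begin{proof}
Suppose not. We define finite sets $Y_s\subseteq H$ and weights $\mu_s\in\mathbb N$, starting from $Y_0=Y$ and $\mu_0=1$. At step $s\ge1$, choose $\mu_s>q\mu_qn_q$ for all $1\le q<s$. Let $D\ge1$ bound the $Y$-lengths of the elements of $Y_0\cup\cdots\cup Y_{s-1}$. Choose an equality, of some length $n_s$, for which the conclusion fails with $C=s\mu_sD$. Put $g_s=h_1$ and $Y_s=\{h_2,\ldots,h_{n_s}\}^{\pm1}$.

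Let $\nu$ be the word length on $H$ in which the letters of $Y_s$ have weight $\mu_s$. A word of weight at most $s\mu_sn_s$ uses no later letters, so it can be rewritten as a word of length at most $s\mu_sDn_s$ in $Y\cup Y_s$. Hence $\nu(g_s)>s\mu_sn_s$.

Now extend the action of $H$ on itself with the metric $\nu(a^{-1}b)$. The triangle inequality in the extension gives a constant $B$ such that $\nu(h_1)\le B(n+\sum_{i\ge2}\nu(h_i))$ for all equalities as in the statement. Thus $\nu(g_s)\le2B\mu_sn_s$, which is impossible for $s\ge2B$.
\end{proof}

To a generic relation $\rho$ associate the cycle with vertex set $\mathbb Z/n\mathbb Z$ whose $i$th edge goes from $i-1$ to $i$ and is labeled by $h_i$. A \emph{walk on $\rho$} is an edge path in this cycle in which each visit to a vertex $i$ is labeled by an element of $K_{j(i)}$. Its \emph{value} is the product, in order, of the labels of its visits and edges.

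In a closed walk the first and last visits count as one. A closed walk is \emph{null} if its value is $1$, and \emph{odd} if its winding number is odd. Thus a rounding is a null walk that goes around once without turning back. By the definition of a generic relation,
\begin{equation}\label{exp}
\text{every letter of $Z$ has exponent sum zero in the value of a closed walk.}
\end{equation}

\begin{lem}\label{walk}
Let $\rho$ be a generic relation of length $n$ with all $t_i\in T$, and let $C$ be as in Lemma \ref{unif}. Then there is an odd null walk on $\rho$ of length at most $Cn+1$.
\end{lem}

\begin{proof}
Choose a set $Z'=\{z_1,\ldots,z_n\}$ of distinct letters not occurring in $\rho$, with $z_i$ of type $j(i)$. Put $w_i=z_{i-1}^{-1}h_iz_i$. Then $w_1t_1\cdots w_nt_n$ is a generic relation. Apply Lemma \ref{unif} to its images under $\theta_N$. The same word occurs for infinitely many $N$. So by Lemma \ref{spec}, $w_1$ is equal in $H^*$ to a word of length at most $Cn$ in $Y\cup\{w_2,\ldots,w_n\}^{\pm1}$.

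For a walk $p$ on $\rho$ from $a$ to $b$ with value $g$, write $[p]=z_a^{-1}gz_b$. We have obtained an equality
$$
[p_1]y_1\cdots[p_s]y_s=1,\qquad y_l\in H,
$$
in which the walks have total length at most $Cn+1$ and together traverse the first edge an odd number of times. Choose such an equality with $s$ minimal. By (\ref{run}) it contains a balanced run; take a shortest one, lying in $A_j$. Call a factor $[p_l]$ \emph{inner} if it lies wholly in the run. The inner factors and the elements $y_l$ within the run all commute. Note that the letters of $Z'$ alternate in sign.

Suppose that the run begins with the last letter $z_a$ of some $[p_l]$. Then it contains the first letter $z_a^{-1}$ of a later factor $[p_{l'}]$. If this factor is inner, we move it next to $[p_l]$ and concatenate the two walks. If it is not inner, then $z_a^{-1}$ ends the run. As the run is shortest, it is then $z_ay_lz_a^{-1}$ with $y_l\in H\cap A_j=K_j$, and we can concatenate the walks using $y_l$ as a label. Both cases contradict the minimality of $s$.

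So the run begins with a negative letter and consists of inner factors. Let the first of them be $[p_l]=z_a^{-1}gz_b$. If $a\ne b$, another inner factor begins with $z_b^{-1}$, and we could move and concatenate again. Hence $p_l$ is closed. Since $g\in A_j$, (\ref{exp}) gives $g\in K_j$, and so $[p_l]=g\in H$. If $p_l$ were not odd, we could absorb this factor into the neighboring elements of $H$, cyclically if necessary, and reduce $s$. Thus $p_l$ is odd, and multiplying its last label by $g^{-1}$ makes it null.
\end{proof}

The walk just obtained may turn back many times. To remove the turns, we substitute a relation into itself. If it has no rounding, the cost of turning back is multiplied at each substitution.

\begin{prop}\label{amplify}
If the extension problem is solvable for $H\le G$, then (G) holds.
\end{prop}

\begin{proof}
Let $\rho=h_1t_1\cdots h_nt_n$ be a shortest generic relation without a rounding. Then $n\ge2$, since for $n=1$ we have $t_1\in H$ and $k_1=t_1$ is a rounding. Moreover,
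\begin{equation}\label{nd}
h_iK_{j(i)}h_i^{-1}\cap K_{j(i-1)}=\{1\}\quad\text{for all } i .
\end{equation}
Otherwise $j(i)=j(i-1)$ and $\theta(h_i)\in K_{j(i)}$ for every specialization $\theta$. Replacing $h_{i-1}t_{i-1}h_it_i$ with $(h_{i-1}h_i)(t_{i-1}t_i)$ would give a shorter generic relation, and its rounding would give one for $\rho$ with $k_{i-1}=1$.

\emph{Step 1: substitution.} Let $V_i=h_{i+1}t_{i+1}\cdots t_{i-1}h_i$. Every specialization takes $V_i$ to $t_i^{-1}$. In one \emph{round}, replace each occurrence of $t_i^{\pm1}$ with $zV_i^{\mp1}z^{-1}$, using a new letter $z$ of type $j(i)$ for each occurrence. After $d\ge1$ rounds, $\rho$ becomes a generic relation $\rho_d$ of length $n(n-1)^d$. By Lemma \ref{walk} with $T=\{t_1,\ldots,t_n\}^{\pm1}$, there is an odd null walk $p$ on $\rho_d$ with
\begin{equation}\label{upper}
\ell(p)\le Cn(n-1)^d+1,
\end{equation}
where $C$ does not depend on $d$.

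Record the substitutions in a tree $\Delta$. Its vertices are the original word and the inserted copies of the words $V_i^{\pm1}$. Its edges correspond to the new letters, which form a set $Z'$. Attach a half-edge for each surviving occurrence of $t_i^{\pm1}$. Every vertex then has exactly one edge or half-edge of each index $i=1,\ldots,n$. Give half-edges \emph{height} $0$, and give edges created in round $q$ height $d+1-q$. Heights at a common vertex differ by at most $1$.

\emph{Step 2: a chord diagram.} Spell out the value of $p$ around the boundary of a disc. The symbols $h_i^{\pm1}$ alternate with \emph{marks}, each of which is a letter of $(Z')^{\pm1}$ or the label of a visit of $p$. Each mark lies over an edge or a half-edge of $\Delta$. The letters from $Z'$ trace a closed path in $\Delta$. If a letter lies over an edge of index $i$, then its two neighbors are either both among $h_i^{\pm1}$ or both among $h_{i+1}^{\pm1}$. Call it a \emph{left} or a \emph{right} letter accordingly.

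By (\ref{run}) there is a balanced run. It traces a closed path in a tree, so it contains a subword $z^{\pm1}gz^{\mp1}$ with $z,g\in A_j$. Join these two letters by a chord, delete them, and repeat. This pairs all letters from $Z'$ by disjoint chords. Also cut off each remaining mark by a small \emph{terminal chord}, and discard the piece cut off. There are $\ell(p)$ terminal chords. Chords inherit heights from $\Delta$.

The non-terminal chords divide the disc into regions whose adjacency graph is a tree. Each region lies over one vertex of $\Delta$, and its boundary alternates between chords and symbols $h_i^{\pm1}$. Label each chord of a region by the value of the subword beyond it; the labels seen from the two sides are mutually inverse. A non-terminal chord of index $i$ has its label in $A_{j(i)}$ by construction. All exponent sums of this label vanish. For $Z'$ this holds because the letters are paired. For the other letters it follows from (\ref{exp}), since the symbols $h_l^{\pm1}$ beyond the chord trace a closed path in the cycle of $\rho$. So the label lies in $K_{j(i)}$. Consequently \emph{the boundary of each region is a null walk on $\rho$}, whose visits are its chords.

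Call a chord \emph{straight} if this walk passes through the corresponding vertex without reversing direction, and a \emph{turn} otherwise. A non-terminal chord is straight exactly when it joins a left letter to a right one, so this does not depend on the side from which it is seen. In a closed walk, the number of straight visits to any given vertex has the parity of the winding number.

\emph{Step 3: counting.} Define $b_0=b_1=1$ and $b_l=(n-1)b_{l-1}+b_{l-2}$. We claim that, seen from an adjacent region, at least $b_l$ terminal chords lie beyond any straight chord $\gamma$ of height at least $l$. Here a terminal chord counts as lying beyond itself.

For $l\le1$, note that every region has at least two chords, since $n\ge2$. So by crossing chords without going back we reach a terminal one.

Let $l\ge2$, and let $\gamma$ lie over the edge $e$. Cross $\gamma$, and keep crossing new straight chords over $e$ for as long as possible. We arrive in a region $U$ with exactly one straight chord over $e$. Its walk is odd, so $U$ has a straight chord of each of the other $n-1$ indices. Choose one of each. They have height at least $l-1$, so they account for $(n-1)b_{l-1}$ terminal chords.

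If all remaining chords of $U$ were turns with trivial label, then removing the backtracks from its walk would give a rounding of $\rho$. So $U$ has a further chord $\gamma'$ that is straight or is a turn with non-trivial label. It lies over an edge $e'$ of height at least $l-1\ge1$. If $\gamma'$ is straight, at least $b_{l-2}$ terminal chords lie beyond it.

If $\gamma'$ is a turn, cross it, and keep crossing new turns over $e'$ with non-trivial label for as long as possible. We arrive in a region $U'$ with exactly one such turn. If $U'$ had no straight chord, its walk would stay on a single edge of the cycle, with exactly one non-trivial label at one end of that edge. Since the walk is null, this contradicts (\ref{nd}). So $U'$ has a straight chord, of height at least $l-2$, and again at least $b_{l-2}$ terminal chords lie beyond $\gamma'$. This proves the claim.

Since $p$ is odd, the number of left letters over an edge of height $d$ is odd. One of them is paired with a right letter, so there is a straight chord of height $d$. Therefore $\ell(p)\ge b_d\ge\beta^{d-1}$, where $\beta>n-1$ is the positive solution of $\beta^2=(n-1)\beta+1$. For large $d$ this contradicts (\ref{upper}).
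\end{proof}

\subsection{From roundings to extensions}

Since $H$ is quasiconvex, the elements $g$ with $H\cap gHg^{-1}\ne\{1\}$ form finitely many double cosets $HgH$ \cite[Lemma 1.2]{GMRS}. By (\ref{cp}), $W_G(H)$ is therefore generated by $H$ and finitely many roots.

\begin{prop}\label{linear}
Assume (G). For every finite set $T$ of roots there is $C$ such that every relation of length $n$ with all $t_i\in T$ has a rounding with $\sum_i|k_i|_Y\le Cn$.
\end{prop}

\begin{proof}
By (G) and the conjugation described in Section 4.1, every relation has some rounding. Let $g\notin H$, and let $b,b'$ be non-trivial elements of $H\cap gHg^{-1}$. By (\ref{cp}), $gH=tH=t'H$ for some $t\in E(b)$ and $t'\in E(b')$. As $t^{-1}t'\in H$, rounding gives $t^{-1}t'=k^{-1}k'$ with $k\in H\cap E(b)$ and $k'\in H\cap E(b')$. Then $kt^{-1}=k'(t')^{-1}$ is a non-trivial element of $E(b)\cap E(b')$. Hence $H\cap gHg^{-1}\le E(b)$.

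We can thus choose an admissible family such that every non-trivial $H\cap gHg^{-1}$ with $g\notin H$ is conjugate in $H$ into some $K_j$. We may also assume that $T\subseteq\bigcup E_j$. Let $X\supseteq T$ be a finite generating set of $G$, and let $\|\cdot\|$ be the word length on $H$ with respect to $Y\cup\bigcup K_j$. Consider a relation $h_1t_1\cdots h_nt_n=1$. The implicit constants below do not depend on it.

\emph{Step 1: distinct cosets.} Put $v_i=h_1t_1\cdots h_{i-1}t_{i-1}$. Suppose that $v_iH=v_{i'}H$ with $i<i'$, so that $u=t_ih_{i+1}\cdots t_{i'-1}\in H$. Then we have two shorter relations: $u^{-1}t_ih_{i+1}\cdots t_{i'-1}=1$, and the one in which $h_iuh_{i'}$ is a single element of $H$. Their lengths add up to $n$, and their roundings combine to a rounding of the original relation. So we may assume that the cosets $v_iH$ are distinct.

\emph{Step 2: $\sum\|h_i\|=O(n)$.} The graph $\Gamma(G,X\sqcup H)$ is hyperbolic by Lemma \ref{cone}. Let $n_0$ be as in Lemma \ref{cochain}. We claim that $\|h\|=O(1)$ if $h\in H$ is joined to $1$ by a path of length at most $n_0$ with no $H$-edge inside $H$.

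Replace the edges of this path with geodesics in $\Gamma(G,X)$. By quasiconvexity and thinness of polygons, the prefixes of a shortest $Y$-word for $h$ lie in the $\kappa$-neighborhoods of at most $n_0$ sets, each a point or a coset $gH\ne H$. Here $\kappa=O(1)$. It suffices to bound the $\|\cdot\|$-diameter of the intersection of $H$ with each neighborhood. For a point this is clear. For a coset, we may translate by $H$ and assume that $|g|_X\le\kappa$, which leaves finitely many $g$. If $u,u'\in H$ and $uf,u'f\in gH$, then $u'u^{-1}\in H\cap gHg^{-1}$. So the intersection lies in finitely many right cosets of $H\cap gHg^{-1}$, and $\|\cdot\|$ is bounded on each. The claim follows.

Put $\varphi(v)=\|v_i^{-1}v\|$ for $v\in v_iH$, and $\varphi=0$ on all other cosets. Let $\omega(e)=\varphi(e_+)-\varphi(e_-)$ on $H$-edges and $\omega(e)=0$ on $X$-edges. In a loop of length at most $n_0$, match the end of each $H$-edge with the start of the next $H$-edge in the same coset. By the claim, $\omega$ is $O(1)$ on such loops. On the loop labeled by our relation it equals $\sum\|h_i\|$, so Lemma \ref{cochain} completes this step.

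\emph{Step 3: a short generic relation.} Write each $h_i$ as a shortest word in $Y\cup\bigcup K_j$. Apply Lemma \ref{blocks} in $G$, taking the letters from $\bigcup K_j$ as the elements $e_i$. The block products lie in $\bigcup K_j$, and $\sum|\pi_B|_Y=O(n)$ because $H$ is undistorted. In a block $B$ with $s$ terms, replace the first $s-1$ with new letters $z_1,\ldots,z_{s-1}\in Z$ of the appropriate type. Replace the last with $z_1^{-1}\cdots z_{s-1}^{-1}\pi_B$.

By Lemma \ref{blocks}(a), the result $h_1^*t_1\cdots h_n^*t_n$ is a generic relation. The $h_i^*$ are words in $Y\cup Z^{\pm1}$ of total length $O(n)$, and some specialization takes each $h_i^*$ to $h_i$.

\emph{Step 4: a short rounding.} By (G) there is a rounding $h_1^*k_1\cdots h_n^*k_n=1$. Apply Lemma \ref{blocks} in $H$ to its image under $\theta_N$, taking the $k_i$ and the images of the letters from $Z^{\pm1}$ as the elements $e_i$. The block products have total length $O(n)$, independently of $N$. For large $N$ this forces the letters from $Z^{\pm1}$ to cancel formally within each block. So each block product is the product of the $k_i$ in that block.

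In each block containing some $k_i$, replace one of them with this product and the others with $1$. We get $k_i'\in K_{j(i)}$ with $\sum|k_i'|_Y=O(n)$ and $\theta_N(h_1^*k_1'\cdots h_n^*k_n')=1$. The same tuple occurs for infinitely many $N$. By Lemma \ref{spec} it is a rounding of the generic relation, and hence of the original one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (b) implies (a), and (a) implies (G) by Proposition \ref{amplify}. Condition (c) also implies (G). Indeed, the images of a generic relation under the maps $\theta_N$ have roundings in one finite set, where we take $k_i=1$ if $t_i=1$. One tuple occurs infinitely often, and Lemma \ref{spec} applies.

Now assume (G). Proposition \ref{linear} gives (c) at once. To prove (b), let $H$ act on $R$, fix $r\in R$, and put $M=\max_{y\in Y}\d(r,yr)$. Write $W=W_G(H)=\langle H\cup T\rangle$, where $T$ is a finite symmetric set of roots. Given a loop of length $n$ in $\Gamma(W,T\sqcup H)$, use Proposition \ref{linear} to replace its letters from $T$ with elements of $H$ of total $Y$-length at most $Cn$. The product is still $1$, so the triangle inequality in $R$ gives (\ref{poly}) with $K=CM+1$. By Lemma \ref{glue} the action extends isometrically to $W$, and by Theorem \ref{B}(b) it extends isometrically to $G$.
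\end{proof}

\subsection{Examples and open problems}

The next lemma is the classical method of adjoining roots by means of a wreath product \cite{Bau}.

\begin{lem}\label{wreath}
Every action of $\langle x_1^p,\ldots,x_r^p\rangle$ extends isometrically to the free group $F(x_1,\ldots,x_r)$.
\end{lem}

\begin{proof}
Given an action on $R$, equip $R^p$ with the maximum metric and set $x_i(u_1,\ldots,u_p)=(x_i^pu_p,u_1,\ldots,u_{p-1})$. Then $x_i^p$ acts diagonally, so the diagonal embedding is equivariant and isometric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
Let $P=\langle x_1,\ldots,x_r\rangle$, and note that $P\le W_G(H)$. By Lemma \ref{wreath} and Theorem \ref{B}(b), it suffices to show that for large $p$ the subgroup $H$ is quasiconvex and $W_G(H)\le P$.

Use a finite generating set of $G$ containing the $x_i$. The subgroups $\langle x_i\rangle$ are maximal cyclic and pairwise non-conjugate. Hence their cosets are uniform quasi-geodesics, and for every $\kappa$, the $\kappa$-neighborhood of one coset contains boundedly many points of any other. It follows that paths labeled by $x_i^mx_j^{m'}$, $i\ne j$, are uniform quasi-geodesics. By the local-to-global principle, for large $p$ all paths labeled by reduced words in the $x_i^{\pm p}$ are quasi-geodesics, with constants independent of $p$. So $H$ is quasiconvex.

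If $H\cap gHg^{-1}$ is infinite, there are two such rays, starting at $1$ and at $g$, with the same endpoint. They are eventually $\kappa$-close, with $\kappa$ independent of $p$. A distant segment of the first ray labeled by $x_i^{\pm p}$ lies in the $\kappa$-neighborhoods of boundedly many segments of the second labeled by elements $x_j^{\pm p}$. This bound is also independent of $p$. For large $p$ two of the corresponding cosets must therefore coincide: $h\langle x_i\rangle=gh'\langle x_j\rangle$ with $h,h'\in H$. Thus $g\in P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Part (a) follows from Lemma \ref{wreath}.

For (b), let $H=\langle x^2,y^2,(xy)^2\rangle$. It is finitely generated and hence quasiconvex. Its Stallings graph \cite{Sta} has $x$-edges $0\to1$, $1\to0$, $3\to2$ and $y$-edges $0\to2$, $2\to0$, $1\to3$. In particular, the three generators form a basis of $H$. Off the diagonal, the fiber product of this graph with itself consists of four pendant edges and three disjoint cycles:
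$$
(0,1)\to(1,0)\to(0,1),\qquad (0,2)\to(2,0)\to(0,2),
$$
$$
(0,3)\to(1,2)\to(3,0)\to(2,1)\to(0,3).
$$
The two projections of each cycle are the same loop up to a change of base point. So two cyclically reduced loops with the same label are freely homotopic in the graph. Hence elements of $H$ that are conjugate in $G$ are conjugate in $H$, and $H$ is commensurability preserving.

On the other hand, a rounding of the relation $(xy)^{-2}xyxy=1$, with roots $x,y,x,y$, would place $(xy)^2$ in $\langle x^2,y^2\rangle$. So the rounding property fails, and Theorem \ref{C} applies.
\end{proof}

\begin{rem}
In part (b) one can also exhibit an action that does not extend. Let $H$ act on the Cayley tree of $F(u,v)$ through $x^2,y^2\mapsto u$ and $(xy)^2\mapsto v$. In an extension with base point $s$, the points $x^{2m}s$ and $y^{2m}s$ would stay a bounded distance apart. Then $x$ and $y$, and hence $(xy)^2$, would move $x^{2m}s$ by a bounded amount. However, $v$ moves $u^m$ by $2m+1$.
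\end{rem}

\begin{ex}\label{nohyp}
Let $G=F(x,t)$, $x_1=x$, $x_2=xtxt^{-1}$, and $x_3=xt^2xt^{-2}$. For large $p$, Corollary \ref{powers} applies to $H=\langle x_1^p,x_2^p,x_3^p\rangle$, and $W_G(H)=F(x_1,x_2,x_3)$. Let $W_G(H)$ act on the Cayley tree of $F(u,v)$ through $x_1,x_2\mapsto u$ and $x_3\mapsto v$. The restriction to $H$ extends isometrically to $G$, but it has no extension to an action of $G$ on a hyperbolic space.

Indeed, in such an extension all $x_i$ would be loxodromic. The elements $x_1,x_2$ would have the same pair $\Omega$ of fixed points at infinity, and $x_3$ would have a different pair. The loxodromic element $txt^{-1}=x_1^{-1}x_2$ fixes $\Omega$ pointwise, so $t\Omega=\Omega$. Then all of $G$ preserves $\Omega$, which is impossible for $x_3$.
\end{ex}

Theorem \ref{B} allows torsion, but the proof of Theorem \ref{C} uses that maximal elementary subgroups are cyclic. This leaves the first of the following problems open; the second is prompted by Example \ref{nohyp}.

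\begin{prob}
Are conditions (a) and (b) of Theorem \ref{C} equivalent for all hyperbolic groups? For all finitely generated groups?
\end{prob}

\begin{prob}
Which actions of a quasiconvex subgroup on hyperbolic spaces extend to actions of the ambient hyperbolic group on hyperbolic spaces?
\end{prob}

\begin{thebibliography}{99}
\bibitem{AHO} C. Abbott, D. Hume, D. Osin, Extending group actions on metric spaces, arXiv:1703.03010.
\bibitem{AM} C. Abbott, J. Manning, Acylindrically hyperbolic groups and their quasi-isometrically embedded subgroups, arXiv:2105.02333.
\bibitem{Bau} G. Baumslag, Wreath products and $p$-groups, \emph{Proc. Cambridge Philos. Soc.} 55 (1959).
\bibitem{BMR} G. Baumslag, A. Myasnikov, V. Remeslennikov, Discriminating completions of hyperbolic groups, \emph{Geom. Dedicata} 92 (2002).
\bibitem{Bow99} B. Bowditch, Convergence groups and configuration spaces, in \emph{Geometric Group Theory Down Under}, de Gruyter, 1999.
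\bibitem{Bow08} B. Bowditch, Tight geodesics in the curve complex, \emph{Invent. Math.} 171 (2008).
\bibitem{Bow12} B. Bowditch, Relatively hyperbolic groups, \emph{Internat. J. Algebra Comput.} 22 (2012).
\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{Bri} P. Brinkmann, Hyperbolic automorphisms of free groups, \emph{Geom. Funct. Anal.} 10 (2000).
\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017).
\bibitem{Ger} S. Gersten, Cohomological lower bounds for isoperimetric functions on groups, \emph{Topology} 37 (1998).
\bibitem{GMRS} R. Gitik, M. Mitra, E. Rips, M. Sageev, Widths of subgroups, \emph{Trans. Amer. Math. Soc.} 350 (1998).
\bibitem{Hru} G. C. Hruska, Relative hyperbolicity and relative quasiconvexity for countable groups, \emph{Algebr. Geom. Topol.} 10 (2010).
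\bibitem{HO} M. Hull, D. Osin, Induced quasi-cocycles on groups with hyperbolically embedded subgroups, \emph{Algebr. Geom. Topol.} 13 (2013).
\bibitem{KR} I. Kapovich, K. Rafi, On hyperbolicity of free splitting and free factor complexes, \emph{Groups Geom. Dyn.} 8 (2014).
\bibitem{KL} A. Kent, C. Leininger, Shadows of mapping class groups: capturing convex cocompactness, \emph{Geom. Funct. Anal.} 18 (2008).
\bibitem{Ols} A. Yu. Olshanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, \emph{Internat. J. Algebra Comput.} 3 (1993).
\bibitem{Osi} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} 179 (2006).
\bibitem{Sta} J. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983).
\bibitem{Tao} B. Tao, An extension theorem for quasimorphisms, arXiv:2511.21306.
\end{thebibliography}
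\end{document}
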